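\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ci}{\ensuremath{C_\infty}}
\newcommand{\ai}{\ensuremath{A_\infty}}
\newcommand{\gf}{\mathbb{K}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{abstract}
Hamilton and Lazarev proved that every minimal $C_\infty$-structure on a unital commutative Frobenius algebra is isomorphic to a symplectic one, that the latter is unique up to symplectic isomorphism, and that every pointed morphism between symplectic structures is homotopic to a symplectic morphism. We give a short proof, in the same generality, which uses neither cyclic cohomology nor its Hodge decomposition. All three assertions follow from a normal form for a single element of a free Lie algebra. We also show that the resulting surjection on homotopy classes of morphisms is a bijection if the algebra vanishes in degree $-1$, but not in general.
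\end{abstract}
\title{A short proof of the Hamilton--Lazarev theorem on symplectic $C_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A minimal \ci-structure on a graded module $V$ is a decomposable differential $m=m_2+m_3+\ldots$ on the completed free Lie algebra $L$ generated by $\Sigma V^*$. The term $m_2$ encodes a commutative product. When $V$ carries an inner product one can ask that all the operations be cyclically invariant. Kontsevich \cite{kontsg}, \cite{kontfd} interpreted this as the invariance of a noncommutative symplectic form, and such structures are accordingly called \emph{symplectic}.

The main theorem of Hamilton and Lazarev \cite[Theorem 13.5]{HL04}, published in \cite{HL08}, says that if the product is unital and the inner product is invariant for $m_2$, then invariance for the higher operations can always be achieved, in an essentially unique way. Their proof establishes a Hodge decomposition of Hochschild and cyclic cohomology (see also \cite{HL09}) and combines it with the periodicity sequence to compare Harrison and cyclic Harrison cohomology. It then matches the symplectic and nonsymplectic obstruction theories, first for structures and then for morphisms.

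Our proof follows one element of $L$ instead. The inner product is a quadratic element $q\in L$, and to be symplectic is to preserve $q$. The unit makes the complex $(L,m_2)$ acyclic, so $q=m_2(\epsilon)$ for a generator $\epsilon$. For an arbitrary structure $m$ the element
\[ m(\epsilon)=q+\text{longer brackets} \]
is killed by $m$, simply because $m^2=0$. A change of coordinates turns it into $q$, and this proves existence. If a pointed morphism $\phi$ connects two symplectic structures, then $\phi^{-1}(q)$ is again a cycle of the form $q+\ldots$. In this situation acyclicity lets us choose the change of coordinates homotopic to the identity, and this proves the rest. The only outside result used is the Poincar\'e--Birkhoff--Witt theorem.

Several of the ingredients have a history. The closest precursor is Stasheff's theorem \cite[Theorem 2]{stasheff} that the top generator in the Lie model of a simply-connected rational Poincar\'e duality space can be given a purely quadratic differential. Our existence argument is his change of generators, freed from connectivity assumptions. Lazarev \cite{lazarev} stated the criterion $m(q)=0$ and went in the opposite direction, deriving Stasheff's theorem from \cite{HL04}. That a strictly unital minimal structure is cyclic precisely when its higher operations into the top degree vanish is observed in \cite[\S8]{MSZ}. The correspondence between closed 2-forms and commutators is due to Kontsevich \cite{kontsg}, cf.\ \cite[\S3]{HL04}. The surjectivity of $\xi\mapsto\xi(q)$ is used by Berglund and Madsen \cite[\S3]{BM} to compare complexes of derivations, and the successive approximation based on it is familiar from the construction of symplectic expansions \cite{massuyeau}. Kontsevich and Soibelman \cite[\S10]{KS} obtain cyclic minimal \ai-models by applying the Darboux theorem to an invariant form, which they take from a given cyclic cohomology class. For strict models of Poincar\'e duality algebras, a related problem, see \cite{LS} and \cite{hajek}. What we add is the observation that the element $m(\epsilon)$ and the acyclicity of $L$ suffice for the entire theorem, including uniqueness and morphisms, over any graded ground ring allowed in \cite{HL04} and with no restriction on the degrees of $V$.

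Section \ref{sec_forms} translates the language of symplectic forms into statements about $q$. Section \ref{sec_normal} contains the normal form, and section \ref{sec_main} deduces the main theorem. Section \ref{sec_inj} is a complement on homotopy classes of morphisms, which the proof does not need.

\subsection{Notation and conventions}

As in \cite{HL04}, the ground ring $\gf$ is any evenly graded commutative ring containing $\mathbb{Q}$. Gradings are cohomological and signs follow the Koszul rule. We fix a free graded module $V$ of finite rank and put $W:=\Hom_\gf(\Sigma V,\gf)$, where $(\Sigma V)^i=V^{i+1}$. Let
\[ L:=\prod_{n\geq 1}L_n\ \subset\ T:=\prod_{n\geq 0}W^{\otimes n} \]
be the completed free Lie and associative algebras on $W$. We call $n$ the \emph{length} and write $L_{\geq n}:=\prod_{k\geq n}L_k$.

A \emph{vector field} is a continuous derivation of $L$. It is determined by its values on $W$ and extends to $T$. It has \emph{order} $n$ if it maps $W$ to $L_n$, in which case it raises length by $n-1$. A \emph{diffeomorphism} is a continuous automorphism of $L$ of degree zero, and it is \emph{pointed} if it is the identity modulo $L_{\geq 2}$. If $\xi$ has degree zero and order $\geq 2$ then $e^\xi$ is a pointed diffeomorphism.

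A \emph{minimal \ci-structure} is a vector field $m=m_2+m_3+\ldots$ of degree one, with $m_n$ of order $n$, such that $m^2=0$. Its quadratic part $m_2$ is dual to a graded commutative associative product on $V$. We say that $m_2$ is \emph{unital} if this product has a unit. No compatibility of the unit with $m_3,m_4,\ldots$ is imposed.

\section{Symplectic Forms and Quadratic Elements}\label{sec_forms}

In this section we replace the symplectic form by an element of $L$. The material is known; we prove it so that nothing from \cite{HL04} has to be assumed.

Let $dW$ be a copy of $W$ with degrees raised by one. The differential envelope of $L$ is the completed free Lie algebra $E$ on $W\oplus dW$, with differential $d$ sending $x$ to $dx$. The de Rham complex $DR^\bullet$ is the quotient of $E\,\hat{\otimes}\,E$ by the relations
\[ (a,b)=(-1)^{|a||b|}(b,a),\qquad ([a,b],c)=(a,[b,c]), \]
where $(a,b)$ denotes the class of $a\otimes b$. A $k$-form contains $k$ letters from $dW$, and its length is the total number of letters. A diffeomorphism $\phi$ extends to an automorphism $\phi^*$ of $E$ commuting with $d$. A vector field $\xi$ gives derivations $i_\xi$ and $\Lie_\xi:=[i_\xi,d]$ of $E$, where $i_\xi(x)=0$ and $i_\xi(dx)=\xi(x)$ for $x\in W$. All these operators descend to $DR^\bullet$.

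\begin{defi}
A \emph{constant symplectic form} is a homogeneous 2-form $\omega$ of length two such that $\xi\mapsto i_\xi\omega$ is a bijection from vector fields to 1-forms. A vector field $\xi$ is \emph{symplectic} if $\Lie_\xi\omega=0$. A diffeomorphism $\phi$ is \emph{symplectic} if $\phi^*\omega=\omega$.
\end{defi}

These are the symplectic forms `of order zero' with which the main theorem of \cite{HL04} is concerned.

\begin{lemma}\label{lem_beta}
There is a continuous linear map $\beta:DR^1\to L$ with $\beta(da,b)=[a,b]$ for all $a,b\in L$. Its kernel consists of the closed 1-forms.
\end{lemma}

\begin{proof}
It is enough to consider forms of a fixed length $n$. The rule $(a,b)\mapsto ab$ maps $DR^\bullet$ to the module of cyclic words in $W\oplus dW$, that is, the tensor algebra modulo commutators, and it commutes with $d$. A cyclic word with one letter from $dW$ has a unique rotation beginning with that letter. Rotating it so and erasing the symbol $d$, we associate to each 1-form $\alpha$ a tensor $\overline{\alpha}\in W^{\otimes n}$. The defining relations allow us to write $\alpha=\sum_i(dx_i,b_i)$, with $\{x_i\}$ a basis of $W$ and $b_i\in L_{n-1}$. Then $\overline{\alpha}=\sum_i x_ib_i$, so $\alpha\mapsto\overline{\alpha}$ is injective.

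Let $z$ move the first letter of a word to the end, with the Koszul sign. By the Leibniz rule,
\[ \overline{(da,b)}=(1+z+\ldots+z^{k-1})(ab),\qquad a\in L_k,\ b\in L_{n-k}. \]
Hence $\beta(\alpha):=(1-z)\overline{\alpha}$ satisfies $\beta(da,b)=(1-z^k)(ab)=[a,b]$.

Let $\nu$ be the Euler vector field, $\nu(x)=x$ for $x\in W$. Since $i_\nu(dx,b)=(x,b)$, the Leibniz rule also gives $\overline{di_\nu\alpha}=(1+z+\ldots+z^{n-1})\overline{\alpha}$. Now $n\alpha=\Lie_\nu\alpha=di_\nu\alpha+i_\nu d\alpha$, and therefore
\[ d\alpha=0\iff n\alpha=di_\nu\alpha\iff n\overline{\alpha}=(1+z+\ldots+z^{n-1})\overline{\alpha}\iff z\overline{\alpha}=\overline{\alpha}. \qedhere \]
\end{proof}

From now on we fix a constant symplectic form $\omega$. It is a sum of terms $(dx,dy)$ with $x,y\in W$, so $\omega=d\lambda$ for a homogeneous 1-form $\lambda$ of length two. Put
\[ q:=\beta(\lambda)\in L_2. \]

\begin{prop}\label{prop_dict}
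\
\begin{enumerate}
\item[(i)] A diffeomorphism $\phi$ is symplectic if and only if $\phi(q)=q$.
\item[(ii)] A vector field $\xi$ is symplectic if and only if $\xi(q)=0$.
\item[(iii)] Every homogeneous $c\in L_n$ with $n\geq 2$ equals $\xi(q)$ for some vector field $\xi$ of order $n-1$ and degree $|c|-|q|$.
\end{enumerate}
\end{prop}

\begin{proof}
The formula $\beta(da,b)=[a,b]$ shows that $\beta\phi^*=\phi\beta$ and $\beta\Lie_\xi=(-1)^{|\xi|}\xi\beta$. For (i) and (ii) apply Lemma \ref{lem_beta} to the 1-forms $\phi^*\lambda-\lambda$ and $\Lie_\xi\lambda$, whose differentials are $\phi^*\omega-\omega$ and $\pm\Lie_\xi\omega$.

The forms $\Lie_\xi\lambda$ and $i_\xi\omega$ differ by an exact form, so $\xi(q)=\pm\beta(i_\xi\omega)$. As $c$ is a sum of brackets it lies in the image of $\beta$, and every 1-form is $i_\xi\omega$ for some $\xi$. Thus $c=\xi(q)$ for some $\xi$, and we keep only the component of $\xi$ of the stated order and degree.
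\end{proof}

\begin{rem}\label{rem_inner}
Regarded as a bilinear form on $\Sigma V$, the tensor $q\in W\otimes W$ is the suspension of the inner product on $V$ that corresponds to $\omega$. A reader who takes the preservation of $q$ as the definition of `symplectic' needs only part (iii) from this section. It then follows at once from the nondegeneracy of $q$ and the equality $L_n=[W,L_{n-1}]$.
\end{rem}

\section{A Normal Form in the Free Lie Algebra}\label{sec_normal}

In this section we show that every perturbation of $q$ by longer brackets comes from a change of coordinates, and we control this change when the perturbation is a cycle. We begin with the classical consequence of having a unit.

\begin{lemma}\label{lem_acyclic}
Suppose that $m_2$ is unital. If $c\in L_n$ is homogeneous, $n\geq 2$ and $m_2(c)=0$, then $c=m_2(b)$ for some $b\in L_{n-1}$ of degree $|c|-1$.
\end{lemma}

\begin{proof}
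We first contract the bar construction in the usual way. Let $u:W\to\gf$ be evaluation at $\Sigma 1$, with the sign chosen so that the identity $1\cdot a=a$ reads $(u\otimes\id)m_2(x)=x$ for $x\in W$. Put $h(xw):=u(x)w$ for $x\in W$ and $w\in T$. Since $u$ vanishes on even elements,
\[ hm_2(xw)=h\big(m_2(x)w+(-1)^{|x|}x\,m_2(w)\big)=xw-m_2h(xw). \]
Therefore $c=m_2h(c)$, where $h(c)\in W^{\otimes n-1}$.

The Poincar\'e--Birkhoff--Witt theorem states that for a graded Lie algebra $\mathfrak{g}$ over $\mathbb{Q}$ the symmetrisation map $S(\mathfrak{g})\to U(\mathfrak{g})$ is bijective \cite[Appendix B, Theorem 2.3]{quillen}. Apply it to the free Lie algebra on a homogeneous basis of $W$ and extend scalars to $\gf$. We find that the tensor algebra on $W$ is the direct sum over $p\geq 0$ of the spans of symmetrised products of $p$ Lie elements. The derivation $m_2$ takes Lie elements to Lie elements, so it preserves each summand. Hence it commutes with the projection $\pi$ onto the summand $p=1$, which maps $W^{\otimes k}$ onto $L_k$. We conclude that $c=\pi(c)=m_2(\pi h(c))$.
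\end{proof}

\begin{prop}\label{prop_normal}
Let $r\in L$ have the same degree as $q$ and satisfy $r\equiv q \bmod L_{\geq 3}$.
\begin{enumerate}
\item[(i)] There is a vector field $\xi$ of degree zero and order $\geq 2$ such that $e^\xi(q)=r$.
\item[(ii)] Let $m$ be a minimal \ci-structure such that $m_2$ is unital and $m(q)=m(r)=0$. Then one can take $\xi=[m,\eta]$ for a vector field $\eta$ of degree $-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that we have $\xi$ with $e^\xi(q)\equiv r \bmod L_{\geq n}$; for $n=3$ we take $\xi=0$. Let $c\in L_n$ be the component of length $n$ of $r-e^\xi(q)$. If $\gamma$ has degree zero and order $\geq n-1$ then
\[ e^{\xi+\gamma}(q)\equiv e^\xi(q)+\gamma(q) \mod L_{\geq n+1}, \]
because each remaining term of the exponential contains $\gamma$ and at least one other factor which raises length. To pass from $n$ to $n+1$ it therefore suffices to find such a $\gamma$ with $\gamma(q)\equiv c \bmod L_{\geq n+1}$ and to replace $\xi$ by $\xi+\gamma$.

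In case (i), Proposition \ref{prop_dict} (iii) provides $\gamma$.

In case (ii) we have inductively $\xi=[m,\eta]$, which commutes with $m$. Hence $m$ kills $r-e^\xi(q)$, and the lowest term of this equation is $m_2(c)=0$. By Lemma \ref{lem_acyclic}, $c=m_2(b)$ with $b\in L_{n-1}$. Since $n-1\geq 2$, Proposition \ref{prop_dict} (iii) gives $b=\zeta(q)$ with $\zeta$ of order $n-2$ and degree $-1$. Then $\gamma:=[m,\zeta]$ has order $\geq n-1$ and $\gamma(q)=m(b)\equiv c \bmod L_{\geq n+1}$. We replace $\eta$ by $\eta+\zeta$.

The orders of the corrections $\gamma$ and $\zeta$ tend to infinity, so in both cases the process converges.
\end{proof}

\section{The Main Theorem}\label{sec_main}

In this section we recall the moduli spaces of \cite[\S13]{HL04} and prove the comparison theorem. A \emph{unital commutative Frobenius algebra} is a triple $A=(V,m_2,\omega)$ in which $m_2$ is unital and is symplectic for the constant symplectic form $\omega$.

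\begin{defi}
\
\begin{enumerate}
\item[(i)] $\mathcal{C}_\infty(A)$ is the set of minimal \ci-structures with quadratic part $m_2$, modulo conjugation by pointed diffeomorphisms. $\mathcal{SC}_\infty(A)$ is the set of symplectic such structures, modulo conjugation by pointed symplectic diffeomorphisms.
\item[(ii)] A \emph{pointed morphism} from $m$ to $m'$ is a pointed diffeomorphism $\phi$ with $\phi m=m'\phi$. Two pointed morphisms are \emph{homotopic} if $\phi=\phi'e^{[m,\eta]}$ for a vector field $\eta$ of degree $-1$; this is an equivalence relation by the Campbell--Hausdorff formula. The set of homotopy classes is $\mathcal{M}_\infty(m;m')$. For symplectic $m$ and $m'$, the set $\mathcal{SM}_\infty(m;m')$ is defined in the same way with $\phi$, $\phi'$ and $\eta$ all symplectic.
\end{enumerate}
In both cases $\iota$ denotes the forgetful map from the symplectic set to the nonsymplectic one.
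\end{defi}

\begin{theorem}[Hamilton--Lazarev]\label{thm_main}
Let $A=(V,m_2,\omega)$ be a unital commutative Frobenius algebra.
\begin{enumerate}
\item[(i)] The map $\iota:\mathcal{SC}_\infty(A)\to\mathcal{C}_\infty(A)$ is bijective.
\item[(ii)] For any two minimal symplectic \ci-structures $m$ and $m'$ with underlying Frobenius algebra $A$, the map $\iota:\mathcal{SM}_\infty(m;m')\to\mathcal{M}_\infty(m;m')$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop_dict}, a vector field is symplectic when it kills $q$ and a diffeomorphism is symplectic when it fixes $q$.

\emph{Surjectivity in} (i). Since $m_2(q)=0$, Lemma \ref{lem_acyclic} gives $\epsilon\in W$ with $m_2(\epsilon)=q$. Let $m$ be any minimal \ci-structure with quadratic part $m_2$. Then $m(\epsilon)\equiv q\bmod L_{\geq 3}$, so by Proposition \ref{prop_normal} (i) there is a pointed diffeomorphism $\psi$ with $\psi(q)=m(\epsilon)$. The conjugate structure $\psi^{-1}m\psi$ is symplectic, because
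\[ \psi^{-1}m\psi(q)=\psi^{-1}m^2(\epsilon)=0. \]

\emph{Part} (ii). Let $\phi$ be a pointed morphism from $m$ to $m'$ and put $r:=\phi^{-1}(q)$. Then $r\equiv q\bmod L_{\geq 3}$ and $m(r)=\phi^{-1}m'(q)=0$. By Proposition \ref{prop_normal} (ii), $r=e^{[m,\eta]}(q)$ for some $\eta$ of degree $-1$. As $[m,\eta]$ commutes with $m$, the map $\phi':=\phi\,e^{[m,\eta]}$ is a pointed morphism from $m$ to $m'$. It is homotopic to $\phi$, and it is symplectic because $\phi'(q)=\phi(r)=q$.

\emph{Injectivity in} (i). If two symplectic structures are conjugate by a pointed diffeomorphism, then by (ii) they are conjugate by a pointed symplectic one.
\end{proof}

\begin{rem}
Over a field every \ci-algebra has a minimal model on its cohomology, unique up to pointed isomorphism, cf.\ \cite{CG}. Theorem \ref{thm_main} therefore gives the formulation in the introduction of \cite{HL04}: a \ci-algebra whose cohomology is a unital Frobenius algebra has a symplectic minimal model, unique up to symplectic isomorphism.
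\end{rem}

\begin{rem}
The proof locates the difference between \ci{} and \ai-algebras in Proposition \ref{prop_dict} (iii). For derivations of $T$, the map $\xi\mapsto\xi(q)$ takes values in the span of commutators, to which $m(\epsilon)$ need not belong. In $L$, every element of length at least two is a sum of brackets.
\end{rem}

\section{Homotopy Classes of Symplectic Morphisms}\label{sec_inj}

In this section we use the same tools to sharpen part (ii) of Theorem \ref{thm_main}. The extra hypothesis holds for all nonnegatively graded algebras, in particular for the rational cohomology of a Poincar\'e duality space.

\begin{prop}
If $V^{-1}=0$ then $\iota:\mathcal{SM}_\infty(m;m')\to\mathcal{M}_\infty(m;m')$ is bijective.
\end{prop}

\begin{proof}
Let $\phi$ and $\phi'$ be symplectic, with $\phi=\phi'e^{[m,\eta]}$. Then $e^{[m,\eta]}$ fixes $q$, so its logarithm kills $q$, that is, $m(\eta(q))=0$. Applying Lemma \ref{lem_acyclic} repeatedly to the lowest remaining term, we find $b\in L$ of degree $|q|-2$ with $\eta(q)=m(b)$. The inner product $q$ identifies $W^{|q|-2}$ with $(\Sigma V)^{-2}=V^{-1}=0$, so $b\in L_{\geq 2}$. By Proposition \ref{prop_dict} (iii), $b=\zeta(q)$ for a vector field $\zeta$ of degree $-2$. Then $\eta':=\eta-[m,\zeta]$ kills $q$ and satisfies $[m,\eta']=[m,\eta]$. Hence $\phi$ and $\phi'$ have the same class in $\mathcal{SM}_\infty(m;m')$.
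\end{proof}

\begin{example}
The hypothesis cannot be dropped. Let $\gf=\mathbb{Q}$ and let $V$ be the exterior algebra on one generator of degree $-1$, with $m=m'=m_2$. Then $W$ has a basis $\tau,t$ with $|\tau|=1$ and $|t|=2$, and
\[ m(\tau)=\tfrac12[\tau,\tau],\qquad m(t)=[\tau,t],\qquad q=[\tau,t]. \]
The vector fields of degree $-1$ are the multiples of $\eta:=\tau\partial_t$. Since $\eta(q)=-[\tau,\tau]\neq 0$, the only symplectic one is zero, and so distinct symplectic morphisms have distinct classes in $\mathcal{SM}_\infty(m;m)$. On the other hand $e^{[m,\eta]}$ fixes $\tau$ and sends $t$ to $t-\frac12[\tau,\tau]$. It is different from the identity, homotopic to it, and symplectic because $[\tau,[\tau,\tau]]=0$.
\end{example}

\end{document}
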